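\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Guaranteed learning in physical networks with hidden nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Physical networks can be trained by local rules, but existing proofs that training succeeds require a network without hidden nodes, a start close to a solution, or an assumption about where training ends. We give a local rule that needs none of these. It combines a multiplicative update with error feedback that is fixed before training. We prove that it learns every realizable task, from every initial state, in any resistor network where each cluster of hidden nodes touches at most one output. In sufficiently connected networks it also trains many outputs that share hidden nodes, at any depth. With $m$ outputs, depth $D$ and $M$ initially equal conductances, the total squared error there is at most $\frac{16}{3}mD^2\ln M$. By contrast, equilibrium propagation and coupled learning can need a time exponential in $D$. Some condition on the network is unavoidable, since training to a constant accuracy is NP-hard once hidden nodes may touch two outputs. The guarantee extends to non-reciprocal networks, imperfect updates, changing tasks and learning that is faster than physical relaxation.
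\end{abstract}

\section{INTRODUCTION}

\subsection{Learning with hidden nodes}

A material can solve an inverse problem by changing its own elements as it is used. Stern and Murugan~\cite{SM} describe this process through physical degrees of freedom (d.o.f.) that respond to a stimulus, learning d.o.f.\ that shape the response, and a local rule connecting the two. They argue that locality need not limit performance, because contrastive rules such as equilibrium propagation~\cite{EP} and coupled learning~\cite{CL} can approximate gradient descent.

Following a gradient does not ensure that a task is learned. Most physical networks contain \emph{hidden nodes}, which are neither inputs nor outputs, and their cost functions are not convex. Here we prove that a local rule can nevertheless train them. There are three main results:
\begin{enumerate}
\item \emph{Global convergence.} For the networks described in the abstract, the total squared error is bounded for all positive initial conductances and all sequences of realizable examples (Theorems~\ref{th:flow} and~\ref{th:cluster}). The feedback is chosen without knowing the task.
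\item \emph{Speed.} The rule can be exponentially faster than gradient-based rules (Proposition~\ref{pr:slow}). At bounded depth and polynomial size, its error bound is within a constant factor of what any computer algorithm could achieve (Section~\ref{sec:opt}).
\item \emph{A limit on all efficient rules.} Unless $\mathrm{P}=\mathrm{NP}$, no polynomial guarantee covers every network whose hidden nodes touch two outputs (Theorem~\ref{th:hard}).
\end{enumerate}

\subsection{What is known about convergence?}

Huijzer et al.~\cite{Hui} proved global convergence of contrastive learning in linear resistor networks without hidden nodes. Van Waarde, Scellier and Nguyen~\cite{vW} extended this to nonlinear elements. With hidden nodes and a single example, they obtain convergence along a subsequence to a stationary point, which is optimal if it lies in the interior of the allowed parameter set.

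McGinnis, Li and Mori~\cite{MLM} allow hidden nodes and prove exponential convergence near a solution that satisfies a rank condition. McGinnis, Kline and Mori~\cite{MKM} found a conservation law and proved convergence for crossbar arrays. For general circuits with one input, a ground and one output, they show that either training succeeds or some conductance tends to zero. None of these results guarantees success from an arbitrary start in a network with hidden nodes, even for one output.

\subsection{Challenge and opportunity: fixed feedback}

A contrastive rule sends the error through the network that is being trained. An element that is poorly connected to the output therefore receives almost no error signal, even if the task requires that element.

We instead deliver the error in a pattern that never changes. The resulting update is generally not the gradient of the cost, so a different argument is needed. Force or current balance implies that the update conserves $\sum_e w_e$, the sum of the learning d.o.f. We then construct a weighted sum of the $\ln w_e$ that rises whenever the network makes an error. The conservation law caps this second quantity, and with it the total error.

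\subsection{Relationship to online learning and feedback alignment}

Fixed feedback is the idea behind feedback alignment~\cite{Lil,Nok}, which has been analyzed in feedforward neural networks~\cite{Song,Gir} and used in hardware~\cite{Nak}. Inexact error signals have also been used to train non-equilibrium systems~\cite{Flo,Dyn}.

Our argument follows the pattern of the perceptron convergence theorem~\cite{Nov} and of Lyapunov proofs in adaptive control~\cite{NA}. For one output and no hidden nodes, the rule reduces to a linearized exponentiated gradient update~\cite{KW}. We borrow the logarithmic estimate of Ref.~\cite{CMS} and the forgetting mechanism of Ref.~\cite{HW}. Multiplicative updates along paths appear in Ref.~\cite{TW}, and our conservation law is a discrete-time counterpart of that in Ref.~\cite{MKM}. The new step is to choose the feedback and the Lyapunov function together so that all hidden variables cancel.

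Section 2 introduces the systems, and Section 3 gives the rule and its guarantees. Section 4 treats practical and computational obstacles. Section 5 discusses generalization, optimality and timescales, and Section 6 describes what training preserves in the material.

\section{EXAMPLES OF TRAINABLE NETWORKS}

Let $s\in\mathbb R^N$ be the physical d.o.f.\ and $x\in\mathbb R^n$ the stimulus. The first $m$ components of $s$ form the output $y$, and the others are hidden. The system has $M$ elements of strengths $w_e>0$ and settles into a state satisfying
\begin{equation}
\sum_e w_eF_e(s,x)=0 \qquad \text{(Steady state)}.
\label{eq:ss}
\end{equation}
Here $F_e\in\mathbb R^N$ is the force or current supplied by element $e$ at unit strength. It need not be linear or derive from an energy. We write $|\cdot|$ for the Euclidean norm and $\|w\|=\sum_e|w_e|$.

\subsection{Flow and resistor networks}

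A flow network is a connected graph with $n$ input nodes held at voltages $x\in[0,1]^n$. An edge $e=\{u,v\}$ of conductance $w_e$ supplies the current $w_e(s_v-s_u)$ to $u$ and the opposite current to $v$, where $s_i=x_i$ at inputs. Equation~\ref{eq:ss} is Kirchhoff's current law. All voltages lie in $[0,1]$, and $y=P(w)x$ for a \emph{stochastic} matrix $P(w)$, meaning that its entries are non-negative and its rows sum to one~\cite{DS}. A \emph{hidden cluster} is a connected component of the subgraph formed by the hidden nodes.

\subsection{Non-reciprocal networks}

In a one-way network, an element $v\to u$ supplies $w_e(s_v-s_u)$ to $u$ and does not act on $v$. Resistors driven through buffers are an example. We assume that every node can be reached from an input. The steady state is then unique and again lies in $[0,1]^N$.

\subsection{Elastic networks}

In a linear spring network, $s$ and $x$ are the free and imposed displacements. Bond $e$ has stiffness $w_e$ and extension $r_e\cdot s+r'_e\cdot x$, where the vectors $r_e,r'_e$ are set by the geometry. Thus $F_e=-(r_e\cdot s+r'_e\cdot x)\,r_e$. We assume rigidity, i.e., that the $r_e$ span $\mathbb R^N$.

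\section{A PHYSICAL LEARNING RULE WITH FIXED FEEDBACK}

\subsection{The general rule}

At step $t=1,2,\dots$, the system responds to a stimulus $x_t$ with an output $y_t$. A supervisor then compares it with a target $z_t$ and forms the error $\eps_t=z_t-y_t$. A fixed $N\times m$ matrix $B$ distributes this error as $\psi=B\eps$, and each element changes according to
\begin{equation}
w_e\leftarrow w_e(1+\eta g_e),\qquad g_e=\psi\cdot F_e(s,x)
\qquad\text{(Fixed-feedback rule)}.
\label{eq:rule}
\end{equation}
An element needs only its own force and the value of $\psi$ where that force acts. The initial state will enter our bounds through
\[
W=\sum_e w_e(1),\qquad L=\ln\frac{W}{\min_e w_e(1)}.
\]
For a uniform start, $L=\ln M$.

\begin{theorem}\label{th:gen}
Suppose that $|\eta g_e(t)|\le\frac12$ for all $e$ and $t$. Then all $w_e$ stay positive, their sum stays equal to $W$, and for every vector $w^*\ge0$ and every $T$,
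\begin{equation}
\sum_{t=1}^T\sum_e w^*_e\left[g_e(t)-\eta g_e(t)^2\right]\le\frac{\|w^*\|L}{\eta}.
\label{eq:master}
\end{equation}
\end{theorem}

\begin{proof}
Positivity is immediate. One step changes the sum by $\eta\,\psi\cdot\sum_ew_eF_e$, which is zero by Eq.~\ref{eq:ss}. Hence $w_e(T+1)\le W$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$,
\[
\sum_{t=1}^T\left[\eta g_e(t)-\eta^2g_e(t)^2\right]\le\ln\frac{w_e(T+1)}{w_e(1)}\le L.
\]
Multiply by $w_e^*/\eta$ and sum over $e$.
\end{proof}

The vector $w^*$ is used only in the analysis. We call it \emph{aligned} with a task $z(x)$ if, for some $\gamma>0$ and all states,
\begin{equation}
\sum_e w_e^*g_e\ge\gamma|\eps|^2\qquad\text{(Alignment)}.
\label{eq:align}
\end{equation}
Suppose also that $|B^{\mathsf T}F_e|\le G$ and $|\eps|\le G'$ in all steady states. Then $|g_e|\le G|\eps|$, and Theorem~\ref{th:gen} gives
\begin{equation}
\sum_{t=1}^\infty|\eps_t|^2\le\frac{2\|w^*\|L}{\gamma\eta}
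\qquad\text{for}\qquad
\eta\le\min\left\{\frac1{2GG'},\frac{\gamma}{2G^2\|w^*\|}\right\}.
\label{eq:finite}
\end{equation}
The difficulty is that Eq.~\ref{eq:align} must hold whatever the hidden nodes do.

\subsection{Convergence in flow networks}

In a flow network we take targets $z_t\in[0,1]^m$. Assign to each non-input node $u$ an output $a(u)$ and a height $h(u)\in[0,1]$. Each output is assigned to itself and has height $1$. Inputs have $h=0$ and $\psi=0$. We set
\begin{equation}
\psi_u=h(u)\,\eps_{a(u)},\qquad\text{so that}\qquad
g_{\{u,v\}}=-(\psi_u-\psi_v)(s_u-s_v).
\label{eq:flowrule}
\end{equation}

A path from input $i$ to output $a$ is \emph{ascending} if all its nodes after $i$ are assigned to $a$ and $h$ increases strictly along it. If $\delta_e$ is the gain in height across edge $e$, the \emph{cost} of the path is $\sum_e1/\delta_e$. Fix a number $K$. A stochastic matrix $Q$ is \emph{admissible} if, whenever $Q_{ai}>0$, there is an ascending path from $i$ to $a$ of cost at most $K$. The remaining edges of the network are unrestricted, and all edges obey the same rule.

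\begin{theorem}\label{th:flow}
Let $0<\eta\le\frac14$. For all positive initial conductances, all sequences of examples and every admissible $Q$,
\begin{equation}
(1-2\eta)\sum_{t=1}^T|\eps_t|^2\le\sum_{t=1}^T|z_t-Qx_t|^2+\frac{2mKL}{\eta}.
\label{eq:regret}
\end{equation}
If $z_t=Qx_t$ for all $t$ and $\eta=\frac14$, then
\begin{equation}
\sum_{t=1}^\infty|\eps_t|^2\le\frac{16}{3}\,mKL.
\label{eq:total}
\end{equation}
\end{theorem}

\begin{proof}
We have $|g_e|\le2$, so Theorem~\ref{th:gen} applies. For each pair with $Q_{ai}>0$, choose an ascending path $\pi_{ai}$ of cost at most $K$, and put
\begin{equation}
w_e^*=\sum_{(a,i):\,e\in\pi_{ai}}\frac{Q_{ai}}{\delta_e}.
\label{eq:star}
\end{equation}
Then $\|w^*\|\le K\sum_{a,i}Q_{ai}=mK$. If $\pi_{ai}$ crosses $e$ from $v$ to $u$, Eq.~\ref{eq:flowrule} gives
\begin{equation}
g_e=\delta_e\,\eps_a(s_v-s_u).
\label{eq:edge}
\end{equation}
In $\sum_ew_e^*g_e$ the factors $\delta_e$ cancel, and the voltage drops along each path add up to $x_i-y_a$. With $\xi=z-Qx$, we obtain
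\begin{equation}
\sum_ew_e^*g_e=\sum_{a,i}Q_{ai}\,\eps_a(x_i-y_a)=\eps\cdot(Qx-y)=|\eps|^2-\eps\cdot\xi.
\label{eq:first}
\end{equation}
No hidden voltage remains. Since $|s_v-s_u|\le1$ and the $\delta_e$ on a path sum to one,
\begin{equation}
\sum_ew_e^*g_e^2\le\sum_{a,i}Q_{ai}\,\eps_a^2\sum_{e\in\pi_{ai}}\delta_e=|\eps|^2.
\label{eq:second}
\end{equation}
Equation~\ref{eq:master} now yields
\[
\sum_{t=1}^T\left[(1-\eta)|\eps_t|^2-\eps_t\cdot\xi_t\right]\le\frac{mKL}{\eta}.
\]
Setting $\xi_t=0$ and $\eta=\frac14$ gives Eq.~\ref{eq:total}. Using $2\eps\cdot\xi\le|\eps|^2+|\xi|^2$ gives Eq.~\ref{eq:regret}.
\end{proof}

\subsection{Choosing the feedback}\label{sec:choose}

Ascending paths can be arranged from the graph alone. Choose disjoint connected sets $V_1,\dots,V_m$ of non-input nodes, with output $a$ in $V_a$. We call them \emph{territories}. For $u\in V_a$, let $d(u)$ be the distance from $u$ to $a$ within $V_a$, and define the depth $D=1+\max_ud(u)$. Set
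\begin{equation}
a(u)=a,\qquad h(u)=1-d(u)/D\qquad(u\in V_a),
\label{eq:height}
\end{equation}
with $h=0$ outside the territories. Any input adjacent to $V_a$ has an ascending path to $a$: enter $V_a$ and follow a shortest path. This path has at most $D$ edges, each with $\delta_e\ge1/D$. We may therefore take $K=D^2$.

\subsubsection{One output per hidden cluster}

The next result covers every network without hidden nodes, as well as every network with a single output.

\begin{theorem}\label{th:cluster}
Suppose that each hidden cluster is adjacent to at most one output. Let $V_a$ consist of $a$ and the clusters adjacent to it, and use Eq.~\ref{eq:height} with $\eta=\frac14$. If some positive conductances $w^\circ$ reproduce all the examples, then from every positive initial state
\[
\sum_{t=1}^\infty|\eps_t|^2\le\frac{16}{3}\,\kappa\,mD^2L.
\]
Here $\kappa=1$ if no two outputs are adjacent. Otherwise $\kappa$ is the condition number of the matrix $\Lambda$ that maps output voltages to output currents in the network $w^\circ$ with its inputs grounded.
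\end{theorem}

\begin{proof}
Eliminate the hidden nodes of $w^\circ$ by star--mesh transformations. Eliminating a cluster creates non-negative conductances only among its neighbors. We obtain conductances $c_{ai}\ge0$ between outputs and inputs, which vanish unless $i$ is adjacent to $V_a$. The conductances $c_{ab}$ between outputs are unchanged. If all $c_{ab}$ vanish, then $P(w^\circ)_{ai}=c_{ai}/\sum_jc_{aj}$ is admissible, and Theorem~\ref{th:flow} applies.

In general, the net current into output $a$ in the reduced network is
\[
R_a(x,y)=\sum_ic_{ai}(x_i-y_a)+\sum_bc_{ab}(y_b-y_a)=\big[\Lambda\big(P(w^\circ)x-y\big)\big]_a,
\]
where
\[
\eps^{\mathsf T}\Lambda\eps=\sum_{a,i}c_{ai}\eps_a^2+\sum_{a<b}c_{ab}(\eps_a-\eps_b)^2.
\]
The matrix $\Lambda$ is positive definite because the network is connected. Define $w^*$ by Eq.~\ref{eq:star} with $c_{ai}$ in place of $Q_{ai}$, and set $w^*_{\{a,b\}}=c_{ab}$ on edges between outputs. On these edges, $g_{\{a,b\}}=-(\eps_a-\eps_b)(y_a-y_b)$. The calculations in Eqs.~\ref{eq:first} and~\ref{eq:second} now give
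\[
\sum_ew_e^*g_e=\eps\cdot R=\eps^{\mathsf T}\Lambda\eps,\qquad
\sum_ew_e^*g_e^2\le\eps^{\mathsf T}\Lambda\eps,\qquad
\|w^*\|\le D^2\operatorname{tr}\Lambda.
\]
By Theorem~\ref{th:gen}, $\sum_t\eps_t^{\mathsf T}\Lambda\eps_t\le\frac{16}{3}D^2L\operatorname{tr}\Lambda$. Divide by the smallest eigenvalue of $\Lambda$.
\end{proof}

\subsubsection{Many outputs sharing hidden nodes}

Territories may lie within one hidden cluster and be joined by any number of edges. If every input touches every territory, then every stochastic matrix is admissible. One fixed feedback then trains the network for every response that any flow network could have. Two generic constructions have this property with probability at least $1-p$.

\textbf{Randomly attached inputs:} The Gy\H{o}ri--Lov\'asz theorem~\cite{Gyo,Lov} states that an $m$-connected graph can be partitioned into $m$ connected parts of any prescribed positive sizes, containing $m$ prescribed distinct nodes, one in each part. If the $N$ non-input nodes form an $m$-connected graph, we can thus choose territories of size at least $N/2m$. Attach each input to $q$ independent, uniformly random nodes. The probability that some input misses some territory is at most $mn\,e^{-q/2m}$. Hence $q\ge2m\ln(mn/p)$ suffices.

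\textbf{Deep networks with random feedback:} Consider $D-1$ hidden layers, the last fully connected to the outputs. Suppose that each input, and each node of the other hidden layers, has at least $q$ neighbors in the next layer. Give layer $\ell$ the height $\ell/D$, and assign each hidden node to an independent, uniformly random output. For a pair $(a,i)$, build a path by repeatedly moving to a neighbor in the next layer that is assigned to $a$. Each move examines new assignments and fails with probability at most $(1-1/m)^q$. Hence $q\ge m\ln(mnD/p)$ suffices, again with $K=D^2$.

\subsection{Non-reciprocal, nonlinear and elastic networks}

\textbf{One-way networks:} Choose disjoint sets $V_a\ni a$ of non-input nodes such that each node of $V_a$ has a directed path to $a$ within $V_a$ of length less than $D$. Put $\psi_u=\eps_a/D$ on $V_a$ and $\psi_u=0$ elsewhere. Every element $v\to u$ with $u\in V_a$ then satisfies Eq.~\ref{eq:edge} with $\delta_e=1/D$. On a path of at most $D$ edges, $\sum\delta_e\le1$ and $\sum1/\delta_e\le D^2$. The proof of Theorem~\ref{th:flow} therefore holds with $K=D^2$, for every stochastic $Q$ whose row $a$ is supported on the inputs feeding $V_a$. Neither an energy function nor time-reversal symmetry is needed.

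\textbf{Nonlinear elements:} In the setting of Theorem~\ref{th:cluster}, add learning elements between non-hidden nodes, with continuous, non-decreasing current--voltage curves through the origin. Let $w^\circ$ realize the task, and take $w_e^*=w_e^\circ$ on the new elements. We still have $\sum_ew^*_eg_e=\eps\cdot R(x,y)$, where $R$ now includes their currents and $R(x,z)=0$. Monotonicity gives
\[
\eps\cdot[R(x,y)-R(x,z)]\ge\eps^{\mathsf T}\Lambda\eps,
\]
with $\Lambda$ computed from the linear part. Voltages remain in $[0,1]$, so Eq.~\ref{eq:finite} gives convergence from every initial state for small enough $\eta$.

\textbf{Elastic networks:} Consider one output, so that $B$ is a vector $b$, and a task realized by positive stiffnesses $w^\circ$. Let $\sigma_e$ be the bond tensions in $w^\circ$ under a unit force on the output, with $x=0$. Force balance and reciprocity give
\[
\sum_e\sigma_e\,r_e\cdot s=y\quad\text{for all }s,\qquad
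z(x)=-\sum_e\sigma_e\,r'_e\cdot x.
\]
Suppose that $r_e\cdot b$ has the same sign as $\sigma_e$ whenever $\sigma_e\ne0$. Put $w^*_e=\sigma_e/(r_e\cdot b)$ on these bonds and $w_e^*=0$ on the others. Then $\sum_ew^*_eg_e=\eps\,(z-y)=\eps^2$.

The state $s$ is a weighted least-squares solution of the equations $r_e\cdot s=-r'_e\cdot x$. It thus lies in the convex hull of the solutions of their nonsingular square subsystems~\cite{BT}, and for bounded stimuli it is bounded independently of $w$. Equation~\ref{eq:finite} applies. One correct sign per bond is therefore enough for global convergence.

\section{CHALLENGES IN TRAINING HIDDEN NODES}

\subsection{Physical implementation of the feedback}

Equation~\ref{eq:flowrule} is a contrastive signal. With the edge energy $E_e(s)=\frac12(s_u-s_v)^2$, it reads $g_e=\frac12[E_e(s-\psi)-E_e(s+\psi)]$. Existing learning circuits already use two copies of a network~\cite{Dil}. Here the second copy can be passive and untrained, with its inputs grounded and its outputs held at $\eps$.

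To produce Eq.~\ref{eq:height}, keep only a shortest-path tree rooted at the output in each territory. Give the edge from $u$ to its parent a conductance equal to the number of nodes in the subtree of $u$. The net current that the tree delivers to a hidden node $u$ is then $\eps_a/D$. A conductance $1/(Dh(u))$ from $u$ to ground balances it exactly.

In the setting of Theorem~\ref{th:cluster}, even this design is unnecessary: any frozen copy with positive conductances works. It produces $\psi_u=h(u)\eps_a$ on $V_a$, where $h$ is positive on $V_a$ and harmonic at hidden nodes. A hidden node with a lower neighbor must also have a higher one, so every input adjacent to $V_a$ has an ascending path. The proof goes through with $D^2$ replaced by the largest path cost, although that cost can be much larger.

\subsection{Material constraints: noise, dynamic range and changing tasks}

Real elements have a limited range and are updated imperfectly. A weak relaxation toward the initial state addresses both problems:
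\begin{equation}
w_e\leftarrow(1-\beta)\,w_e(1+\eta g_e)(1+\zeta_e)+\beta w_e(1)
\qquad\text{(Rule with forgetting)}.
\label{eq:forget}
\end{equation}
Here $0<\beta\le\frac12$. The update errors $\zeta_e(t)$ may be biased or correlated, provided $|\zeta_e|\le\beta/2$.

\begin{proposition}
In the setting of Theorem~\ref{th:flow} with $\eta=\frac14$, Eq.~\ref{eq:forget} keeps $\beta w_e(1)\le w_e\le2W$. Over any $T$ consecutive steps in which $z_t=Qx_t$ for an admissible $Q$, and whatever was learned before,
\[
\sum_t|\eps_t|^2\le\frac{16}{3}\,mK\left[L+\ln\frac2\beta+2\beta T\right].
\]
\end{proposition}

\begin{proof}
The lower bound on $w_e$ is immediate. Since $\sum_ew_eg_e=0$, the new sum of conductances is at most $(1-\beta/2)\|w\|+\beta W$. By induction it never exceeds $2W$. Thus $\ln w_e$ rises by at most $L+\ln(2/\beta)$ over the interval. In each step it changes by at least $\eta g_e-\eta^2g_e^2-2\beta$, because $\ln[(1-\beta)(1-\beta/2)]\ge-2\beta$. Sum with the weights of Eq.~\ref{eq:star} and use Eqs.~\ref{eq:first} and~\ref{eq:second}.
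\end{proof}

With $\beta=1/T$, every new admissible task is learned to a mean squared error $O(mK(L+\ln T)/T)$ within $T$ steps. From a uniform start, this needs a dynamic range of at most $2MT$.

\subsection{Screening of gradients}

Gradient-based rules admit no comparable bound, even for one output and one example. Consider a ladder consisting of a chain $u_0,u_1,\dots,u_D$, with each of $u_1,\dots,u_D$ also joined to a grounded input. Hold $u_0$ at voltage $1$, and ask for the voltage $\frac12$ at the output $u_D$. All $2D$ conductances start at $1$.

\begin{proposition}\label{pr:slow}
Suppose that a rule satisfies $|dw_e/dt|\le\alpha|\partial y/\partial w_e|$ while all conductances lie in $[\frac12,2]$. Then its error on the ladder is at least $\frac12-(\frac45)^D$ until time $(\frac54)^D/(4\alpha)$.
\end{proposition}

\begin{proof}
The current reaching $u_j$ from $u_{j-1}$ is at least the current from $u_j$ to ground. For conductances in $[\frac12,2]$, this gives $s_{u_j}\le\frac45s_{u_{j-1}}$, so $y\le(\frac45)^D$.

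By Kirchhoff's spanning-forest formula, $y$ is a ratio of two affine functions of $w_e$ with non-negative coefficients. The derivative $\partial\ln y/\partial\ln w_e$ is therefore a difference of two numbers in $[0,1]$. Hence $|dw_e/dt|\le\alpha y/w_e\le2\alpha(\frac45)^D$. To leave the interval, some conductance must change by at least $\frac12$.
\end{proof}

For small nudges and one output, equilibrium propagation is $\dot w_e\propto\eps\,\partial y/\partial w_e$. Coupled learning multiplies this by the effective conductance seen from the output~\cite{MLM}, which here is at most $4$. At a fixed learning rate, both need exponential time, and the same proof applies to discrete steps. On the same ladder, Theorem~\ref{th:flow} shows that our rule has an error above $\theta$ on at most $\frac{16}{3}\theta^{-2}D^2\ln(2D)$ steps.

\subsection{Competition between outputs}

Could a better rule remove the condition in Theorem~\ref{th:cluster}? Measure the error of a network by
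\[
\operatorname{err}(w)=\max_{x\in[0,1]^n}\max_a\big|[(P(w)-Q)x]_a\big|.
\]
We use a reduction from set splitting, as Blum and Rivest did for neural networks~\cite{BR}.

\begin{theorem}\label{th:hard}
Fix $0<\theta<\frac1{32}$. Given a flow network and a rational stochastic matrix $Q$, it is NP-hard to distinguish the case $\inf_w\operatorname{err}(w)=0$ from the case where $\operatorname{err}(w)>\theta$ for all $w$. This holds with two non-adjacent outputs and with every hidden cluster a single node.
\end{theorem}

\begin{proof}
Take a family of four-element sets. A red--blue coloring of the elements \emph{splits} a set if both colors occur in it. H\aa stad~\cite{Has} proved that, for each $\nu>0$, it is NP-hard to distinguish families that can be split entirely from those in which no coloring splits more than a fraction $\frac78+\nu$ of the sets.

Create a hidden node for each element and join it to both outputs. For each set $C$, create two inputs $C_1$ and $C_2$, each joined to the four elements of $C$. We say that $C_a$ has class $a$. The target for output $a$ is the average of the inputs of class $a$.

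Suppose that all sets can be split. Give conductance $1$ to one edge from each $C_1$ to a red node, and to one edge from each $C_2$ to a blue node. If a hidden node receives $k$ such edges, give conductance $k$ to its edge to output $1$ if it is red, or to output $2$ if it is blue. Let the remaining conductances tend to zero. Their currents vanish, because voltages are bounded. Eliminating the hidden nodes leaves a conductance $k/(2k)=\frac12$ between output $a$ and each input of class $a$. Thus $\inf_w\operatorname{err}(w)=0$.

Conversely, suppose that $\operatorname{err}(w)\le\theta$. Consider the random walk that picks edges in proportion to their conductances and stops on reaching an input. Started at $a$, it stops at $i$ with probability $P(w)_{ai}$~\cite{DS}. Color a hidden node red if the walk from it ends in class $1$ with probability greater than $\frac12$, and blue otherwise. For the walk from output $1$, the Markov property at the first blue node gives
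\[
\Pr(\text{visits blue, ends in class }1)\le\Pr(\text{visits blue, ends in class }2)\le\theta.
\]
Let $\rho$ be the fraction of sets that are entirely blue, and let $x$ be the indicator of their class-$1$ inputs. These inputs can be reached only through blue nodes, so $y_1\le\theta$. The target is $\rho$, and hence $\rho\le2\theta$.

The same argument at output $2$ bounds the fraction of entirely red sets by $2\theta$. The coloring splits a fraction at least $1-4\theta$, which exceeds $\frac78+\nu$ for small $\nu$.
\end{proof}

Now suppose that a deterministic rule, including its choice of feedback, could be simulated in polynomial time and had polynomial total squared error whenever $\inf_w\operatorname{err}(w)=0$. At each step, present the coordinate vector on which its error is largest. In the second case of Theorem~\ref{th:hard}, that error always exceeds $\theta/n$. Polynomially many steps would distinguish the two cases and give $\mathrm P=\mathrm{NP}$.

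When a splitting exists, its two colors define territories with $D=2$, and our rule learns the task quickly. In these networks, the entire difficulty lies in finding the feedback.

\section{LEARNING CONCEPTS IN FIXED-FEEDBACK NETWORKS}

\subsection{Generalization}

Each error $\eps_t$ is measured before the network learns from example $t$, so our bounds also control performance on new stimuli. Let the examples be independent and identically distributed, and let $C(w)=\mathbb E|z-P(w)x|^2$ be the test error. Then $\mathbb E|\eps_t|^2=\mathbb E\,C(w(t))$. For an admissible task, Eq.~\ref{eq:total} gives $\mathbb E\sum_tC(w(t))\le\frac{16}{3}mKL$. Hence $C(w(t))\to0$ almost surely, and $P(w(t))\to Q$ if $\mathbb E[xx^{\mathsf T}]$ is nonsingular.

For targets that cannot be realized, take $T\ge16KL$ and $\eta=\sqrt{KL/T}$. Since $|\eps_t|^2\le m$, Eq.~\ref{eq:regret} shows that the mean squared error exceeds that of the best admissible response by at most $4m\sqrt{KL/T}$.

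\subsection{The price of locality}\label{sec:opt}

A standard halving argument~\cite{Lit} shows how well any learner can do. Label $2^k$ inputs by binary strings, where $k=\lfloor\log_2n\rfloor$. At step $t\le k$, set each of them to the $t$-th bit of its label. Let each output be required to copy one of these inputs, chosen independently and uniformly. Every target is then a fair bit independent of the past, so any learner has an expected total squared error of at least $mk/4$.

For the many-output networks of Section~\ref{sec:choose}, with bounded depth, a uniform start and $M$ polynomial in $n$, Eq.~\ref{eq:total} gives $O(m\ln n)$. In this regime, locality costs at most a constant factor relative to unrestricted computation.

\subsection{Learning without a separation of timescales}

Coupled learning has been observed to tolerate learning rates comparable to the relaxation rate~\cite{Quasi}. For our rule, a bound holds at every ratio of these rates. Give each non-input node of a flow network a capacitance $\tau$, and let
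\[
\tau\dot s=\sum_ew_eF_e(s,x),\qquad \dot w_e=\eta w_eg_e,
\]
with $g_e$ from Eq.~\ref{eq:flowrule} and the instantaneous error $\eps=Qx-y$.

\begin{proposition}
Let $Q$ be admissible and $s(0)\in[0,1]^N$. Let $x(t)$ be piecewise constant, with $J$ jumps in $[0,T]$. For all $\eta,\tau>0$,
\[
\int_0^T|\eps|^2dt\le\frac{mK}{\eta}\left[L+\ln\left(2+\frac AW\right)\right],\qquad
A=\eta^2\tau NT\left(\frac{J+1}{2}+\eta T\right).
\]
\end{proposition}

\begin{proof}
Voltages stay in $[0,1]$, so $|g_e|\le2$ and the solution exists for all time. Let $\overline W$ be the maximum of $\|w\|$ on $[0,T]$. The energy $E=\sum_ew_eE_e$ lies in $[0,\overline W/2]$. Between jumps it obeys $\dot E\le-\tau|\dot s|^2+\eta\overline W$. Therefore
\[
\tau\int_0^T|\dot s|^2dt\le\overline W\left(\frac{J+1}{2}+\eta T\right).
\]
The sum of conductances now changes at the rate $\eta\tau\,\psi\cdot\dot s$, where $|\psi|^2\le N$. The Cauchy--Schwarz inequality gives $\overline W\le W+(A\overline W)^{1/2}$, and hence $\overline W\le2W+A$.

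Equation~\ref{eq:first} did not use the steady-state condition. Thus $\frac{d}{dt}\sum_ew_e^*\ln w_e=\eta|\eps|^2$. Integrate, and use $w_e(T)\le\overline W$ and $\|w^*\|\le mK$.
\end{proof}

If examples change at a bounded rate, the time-averaged squared error during training is $O(\ln T/T)$, however slowly the untrained network relaxes.

\section{PHYSICAL SIGNATURES OF FIXED-FEEDBACK LEARNING}

Equation~\ref{eq:rule} redistributes a fixed total conductance, and it cannot destroy the connections that a task needs. For an admissible task, Eqs.~\ref{eq:first} and~\ref{eq:second} show that $\sum_ew_e^*\ln(W/w_e)$ never increases. Its terms are non-negative, and its initial value is at most $mKL$. Every edge on one of the paths $\pi_{ai}$ therefore satisfies
\[
w_e(t)\ge W\exp(-mKL/w_e^*)\qquad\text{for all }t.
\]
Other edges may fade, but a conducting backbone of ascending paths survives. The loss of all connections between inputs and outputs, which is the obstacle left open for contrastive rules in Ref.~\cite{MKM}, cannot occur.

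\section{CONCLUSION}

Fixed feedback and multiplicative updates give a local rule that trains networks with hidden nodes from any initial state. In flow networks the total error grows polynomially with depth and only logarithmically with the number of edges. The guarantee covers every network with at most one output per hidden cluster, and NP-hardness rules out a polynomial guarantee for every network with two.

These guarantees are for a modified rule and do not show that equilibrium propagation or coupled learning converges globally. They bound the total error, whereas Ref.~\cite{MLM} gives an exponential rate near a solution. In our applications the elements attached to hidden nodes are linear, and the elastic result requires feedback with the correct signs. Theorem~\ref{th:gen} itself has neither restriction, so extending the guarantees to nonlinear hidden elements is a matter of finding feedback that satisfies the alignment condition.

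\end{document}
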